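\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\HH}{\mathbb H}
\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sK}{\mathscr K}
\newcommand{\bV}{{\bf V}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\la}{\lambda}
\newcommand{\vv}{\varepsilon}

\title{\bf A Short Proof of Wasserstein Limits for Empirical Measures of Non-Symmetric Subordinated Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We give a short proof of F.-Y. Wang's theorem on the long time behavior of $\W_2(\mu_t,\mu)$, where $\mu_t$ is the empirical measure of a non-symmetric (reflecting) diffusion process on a compact manifold and $\mu$ is the invariant probability measure. The proof differentiates $\W_2(\cdot,\mu)$ at $\mu$ in the dual Sobolev norm and applies the result to $\mu_t$ itself. It also gives more:
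\begin{enumerate}
\item[(1)] in dimensions at most three, the limit theorem for $t\W_2(\mu_t,\mu)^2$ holds in every $L^q(\PP)$, uniformly in all initial distributions, and without convexity of the boundary;
\item[(2)] for subordinated processes in Wang's abstract framework, it holds without gradient estimates or curvature type conditions.
\end{enumerate}
\end{abstract}

\section{Introduction}

{\bf A. Background.} The empirical measure of an ergodic diffusion approximates its invariant measure, and the Wasserstein distance is a natural way to measure the error. For symmetric diffusions on compact manifolds, Wang and Zhu \cite{WZ} found the limit of $t\E[\W_2(\mu_t,\mu)^2]$ in dimensions at most three by adapting the PDE method of Ambrosio, Stra and Trevisan \cite{AST}. Wang \cite{W} treated non-symmetric and subordinated processes, proved convergence in $L^q(\PP)$ for a range of $q$, and quantified the acceleration produced by a divergence-free drift. Wang, Wu and Zhu \cite{WWZ} enlarged the range of $q$ and obtained sharp rates in $\W_p$, using Riesz transforms and a Bernstein inequality. The exact constant for closed four-dimensional manifolds was found in \cite{TWZ}.

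The proof in \cite{W} smooths $\mu_t$ on a scale depending on $t$. It then has to control a logarithmic mean of the smoothed density, $L^p$-norms of gradients, and high moments of every Fourier coefficient. The lower bound is a separate argument with a viscous Hamilton--Jacobi equation. In both \cite{W} and \cite{WWZ} the lower bound uses curvature type conditions, and the exact limit is obtained for empty or convex boundary.

\medskip\noindent
{\bf B. Purpose and method.} We prove the main theorem \cite[Theorem 1.1]{W}, together with its abstract versions \cite[Theorems 2.1 and 2.4]{W}, without these steps. The starting point is that in low dimensions $\mu_t-\mu$ already belongs to the dual Sobolev space $H^{-1}$. The limit theorem then follows from two facts.
\begin{enumerate}
\item[(i)] On compact subsets of $H^{-1}$, singular measures included, $\W_2(\nu,\mu)$ equals $\|\nu-\mu\|_{H^{-1}}$ to first order (Proposition \ref{P}).
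\item[(ii)] For some $\theta<1$, $\sqrt t(\mu_t-\mu)$ is bounded in $H^{-\theta}$ in mean square, uniformly in the starting point (Lemma \ref{L2}). This uniformity automatically bounds all higher moments (Lemma \ref{LJN}).
\end{enumerate}

The ingredients have precedents. The linearization of $\W_2$, and the Taylor expansion giving its lower half, go back to Otto and Villani \cite[Section 7]{OV}. Lemma \ref{LC} is a version of the comparison inequalities in \cite{DNS,Le,Pe}, proved by Kuwada's interpolation \cite{Ku}. The closest precedent for (i) is the work of Goldfeld, Kato, Nietert and Rioux \cite{GKNR}, who differentiate Gaussian-smoothed Wasserstein distances in a dual Sobolev norm to obtain limit laws for i.i.d.\ samples. Deo \cite{Deo} derived a $\W_1$ limit law for periodic diffusions in dimensions at most three from a Donsker theorem. Lemma \ref{LJN} is the John--Nirenberg inequality for processes, see \cite{SV,Kh}. What is new here, to our knowledge, is the combination of (i) and (ii) for the unsmoothed empirical measure, and its quantitative form in dimension four. No result of \cite{W} or \cite{WWZ} is used.

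\medskip\noindent
{\bf C. The result on compact manifolds.} Let $M$ be a compact connected Riemannian manifold of dimension $n$, with smooth and possibly empty boundary $\partial M$. Let $\rho$ be its distance, $\sP$ the set of probability measures on $M$, and $\W_p$ the $L^p$-Wasserstein distance. Fix $V\in C^2(M)$ with $\mu(\dd x):=\e^{V(x)}\dd x\in\sP$, and a $C^1$-vector field $Z$ with $\mu(Zf)=0$ for all $f\in C^1(M)$. Let $X_t$ be the (reflecting) diffusion process generated by
$$L:=\hat L+Z,\qquad \hat L:=\Delta+\nabla V.$$
We write $P_t$ for its semigroup and $\E^\nu$ for the expectation with initial distribution $\nu$. Let $0=\la_0<\la_1\le\la_2\le\cdots$ be the (Neumann) eigenvalues of $-\hat L$, with eigenfunctions $\phi_i$ orthonormal in $L^2(\mu)$. Put
$$\mu_t:=\frac1t\int_0^t\delta_{X_s}\dd s,\qquad \psi_i(t):=\sqrt t\,\mu_t(\phi_i),\qquad \Xi(t):=\sum_{i=1}^\infty\frac{\psi_i(t)^2}{\la_i}.$$
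With $\bV(f):=\int_0^\infty\mu(fP_sf)\dd s$ for $\mu(f)=0$, let
\begin{equation}\label{ETA}
\eta_Z:=\sum_{i=1}^\infty\frac{2\bV(\phi_i)}{\la_i}=\sum_{i=1}^\infty\frac2{\la_i^2}\Big(1-\frac{\bV(Z\phi_i)}{\la_i}\Big).
\end{equation}
The second equality is checked in Lemma \ref{LV}.

\begin{thm}\label{T1}
There exist constants $c_1,c_2,t_0>0$ such that the following assertions hold.
\begin{enumerate}
\item[$(1)$] If $n\le3$, then for every $q\in[1,\infty)$,
$$\lim_{t\to\infty}\sup_{\nu\in\sP}\E^\nu\big[|t\W_2(\mu_t,\mu)^2-\Xi(t)|^q\big]=0.$$
\item[$(2)$] If $n\le3$, then $\eta_Z\in(0,\infty)$ and
$$\lim_{t\to\infty}\sup_{\nu\in\sP}\big|t\E^\nu[\W_2(\mu_t,\mu)^2]-\eta_Z\big|=0.$$
\item[$(3)$] If $n=4$, then for all $\nu\in\sP$ and $t\ge t_0$,
$$c_1t^{-1}\log(1+t)\le\E^\nu[\W_2(\mu_t,\mu)^2]\le c_2t^{-1}\log(1+t).$$
\item[$(4)$] If $n\ge5$, then for all $\nu\in\sP$ and $t\ge1$,
$$c_1t^{-\frac2{n-2}}\le\big(\E^\nu[\W_1(\mu_t,\mu)]\big)^2\le\E^\nu[\W_2(\mu_t,\mu)^2]\le c_2t^{-\frac2{n-2}}.$$
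\end{enumerate}
\end{thm}

\paragraph{Remark 1.1.} (1) Theorem \ref{T1} contains all five assertions of \cite[Theorem 1.1]{W}. There, a factor $\kappa\ge1$ is lost in the lower bounds when $\partial M$ is not convex. The $L^q$-convergence there also needs $q<2$ if $n=2$, and it needs $q<\frac65$ and initial densities bounded in $L^k(\mu)$, $k>\frac32$, if $n=3$. Here $\kappa=1$ and these restrictions disappear.

(2) The further estimates of \cite{W} on $\W_{2p}$ are not treated. Its abstract results on convergence rates are reproved only in the form stated above.

\medskip\noindent
{\bf D. Organization.} Section 2 states the abstract limit theorem, which is proved in Section 3. Section 4 proves Theorem \ref{T1}. Subsection 3.4 is not needed for Theorem \ref{T1}.

\section{The limit theorem in an abstract framework}

\subsection{The framework}

The setting is that of \cite[Section 2.1]{W}. It includes the model above.

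\medskip\noindent
{\bf A. State space.} Let $(M,\rho)$ be a length space, and let $\mu\in\sP$ have full support. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, $\|\cdot\|_{p\to q}$ for operator norms, $C_{b,L}$ for the bounded Lipschitz functions, and
$$|\nabla f|(x):=\limsup_{y\to x}\frac{|f(y)-f(x)|}{\rho(x,y)}.$$
The space $M$ is separable. Passing to its completion does not change $\W_2$, as one sees by replacing a coupling with product measures on the cells of a fine countable partition. So the triangle inequality and Kantorovich duality are available.

\medskip\noindent
{\bf B. Diffusion processes.} Let $\hat X_t$ be a $\mu$-reversible diffusion with semigroup $\hat P_t$ and generator $\hat L$. Its Dirichlet form has $C_{b,L}$ as a core, on which it equals $\mu(|\nabla f|^2)$. We denote the energy by $\|\nabla f\|_2^2$ on the whole domain. Let $Z$ be a derivation on $C_{b,L}$ with $|Zf|\le\|Z\|_\infty|\nabla f|$ and $\mu(Zf)=0$. It extends to the domain of the form, and $\mu(fZg)=-\mu(gZf)$.

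Let $X_t$ be the diffusion generated by $L=\hat L+Z$, with semigroup $P_t$. The adjoint semigroup $P_t^*$ is generated by $L^*=\hat L-Z$. As in \cite{W}, $L^\infty$-bounds on $\hat P_t$ and $P_t$ are understood at every point; that is, the transition probabilities are absolutely continuous with respect to $\mu$ for $t>0$.

\medskip\noindent
{\bf C. Subordination.} Let $B$ be a Bernstein function with $B(0)=0$ and $B>0$ on $(0,\infty)$. Let $S_t$ be a subordinator independent of $X$ with $\E[\e^{-rS_t}]=\e^{-tB(r)}$. Then $X^B_t:=X_{S_t}$ is a Markov process with semigroup $P_t^B=\E[P_{S_t}]$. We define $\mu_t^B,\psi_i^B,\Xi^B,\bV_B$ and $\eta_Z^B:=\sum_{i\ge1}2\la_i^{-1}\bV_B(\phi_i)$ as in the Introduction, with $X^B,P^B$ in place of $X,P$. The choice $B(r)=r$ gives $X^B=X$.

\subsection{The limit theorem}

We use one assumption. It implies that the spectrum of $\hat L$ is discrete.

\begin{enumerate}
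\item[$(A)$] There exist $\alpha\in[0,1]$ and $c,\la,d>0$ such that $\liminf_{r\to\infty}r^{-\alpha}B(r)>0$ and
$$\|\hat P_t-\mu\|_{1\to\infty}\le ct^{-\frac d2}\e^{-\la t},\qquad t>0.$$
\end{enumerate}
For $k\in[1,\infty]$ and $R\ge1$, let $\sP_{k,R}:=\{h\mu\in\sP:\|h\|_k\le R\}$.

\begin{thm}\label{T2}
Assume $(A)$. In each of the two cases below, $\eta_Z^B<\infty$ and
\begin{align}
&\lim_{t\to\infty}\sup_{\nu\in\sQ}\E^\nu\big[|t\W_2(\mu_t^B,\mu)^2-\Xi^B(t)|^q\big]=0,\label{A1}\\
&\lim_{t\to\infty}\sup_{\nu\in\sQ}\big|t\E^\nu[\W_2(\mu_t^B,\mu)^2]-\eta_Z^B\big|=0.\label{A2}
\end{align}
\begin{enumerate}
\item[$(1)$] $d<2(1+\alpha)$, $\sQ=\sP$ and $q\in[1,\infty)$.
\item[$(2)$] $\la_i\ge ci^{2/d'}$ for some $c,d'>0$ with $d'<2(1+\alpha)\le d$; $\sQ=\sP_{k,R}$ with $k>\frac d{2\alpha}$ or $k=\infty$; and $1\le q<\frac d{d+d'-2-2\alpha}$.
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.} This contains \cite[Theorems 2.1 and 2.4]{W}. Those results assume $(A)$, $\la_i\ge ci^{2/d'}$ with $d'<2(1+\alpha)$, and several further conditions. They concern $q<q_\alpha:=2d/(2d+d'-2-2\alpha)^+$. If $d<2(1+\alpha)$, they follow from case (1). Otherwise
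$$q_\alpha<\min\Big\{2,\frac d{d+d'-2-2\alpha}\Big\},\qquad \frac d{2\alpha}\ge2.$$
Then their condition $q_\alpha>\frac d{2\alpha}$ for arbitrary initial distributions cannot hold, and their condition on $k$ is the one in case (2).

\section{Proof of Theorem \ref{T2}}

Below, $c,C>0$ denote constants independent of time, of the initial distribution and of the index $i$. Sums over $i$ start at $1$, and we write $\psi_i$ for $\psi_i^B$.

We first recall some classical consequences of $(A)$, see \cite[Chapter 2]{Da}. After decreasing $\la$,
\begin{equation}\label{U}
\|\hat P_t-\mu\|_{1\to\infty}+\|P_t-\mu\|_{1\to\infty}\le Ct^{-\frac d2}\e^{-2\la t},\qquad t>0.
\end{equation}
For $P_t$ this is Nash's argument. If $\mu(f)=0$, the spectral theorem and $(A)$ give $\|f\|_2^2\le s\|\nabla f\|_2^2+cs^{-d/2}\|f\|_1^2$ for all $s>0$. Hence $\|f\|_2^{2+4/d}\le C\|\nabla f\|_2^2\|f\|_1^{4/d}$. Since $\frac{\dd}{\dd t}\|P_tf\|_2^2=-2\|\nabla P_tf\|_2^2$ and $\|P_tf\|_1\le\|f\|_1$, we get
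$$\|P_t-\mu\|_{1\to2}\le Ct^{-d/4},\qquad \|P_t-\mu\|_{2\to2}\le\e^{-\la_1t}.$$
The same bounds hold for $P_t^*$. Writing $P_t-\mu=(P_{t/3}-\mu)^3$ gives \eqref{U}.

Moreover, $\la_i\ge ci^{2/d}$, and the versions $\phi_i=\e^{\la_i}\hat P_1\phi_i$ satisfy $\|\phi_i\|_\infty\le C\la_i^{d/4}$. The heat kernel of $\hat P_v$ is $1+k_v$, where
\begin{equation}\label{HK}
k_v(x,y):=\sum_i\e^{-\la_iv}\phi_i(x)\phi_i(y),\qquad |k_v(x,y)|\le Cv^{-\frac d2}\e^{-2\la v},
\end{equation}
and the series converges uniformly for each $v>0$.

\subsection{Linearization of $\W_2$}

Let $\HH$ be the Hilbert space of sequences $\xi=(\xi_i)_{i\ge1}$ with $\|\xi\|_\HH^2:=\sum_i\xi_i^2/\la_i<\infty$. We identify a signed measure $\sigma$ of total mass zero with the sequence $(\sigma(\phi_i))_{i\ge1}$. Thus
$$\Xi^B(t)=\big\|\sqrt t\,(\mu_t^B-\mu)\big\|_\HH^2.$$
For $f\in C_{b,L}$, put $\langle\xi,f\rangle:=\sum_i\xi_i\,\mu(f\phi_i)$. Since $\|\nabla f\|_2^2=\sum_i\la_i\mu(f\phi_i)^2$ and $C_{b,L}$ is a core,
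\begin{equation}\label{DU}
\|\xi\|_\HH=\sup\big\{\langle\xi,f\rangle:\ f\in C_{b,L},\ \|\nabla f\|_2\le1\big\}.
\end{equation}
If $\sigma\in\HH$, then $\sigma(f)=\langle\sigma,f\rangle$. To see this, let $v\to0$ in $\sigma(\hat P_vf)=\sum_i\e^{-\la_iv}\sigma(\phi_i)\mu(f\phi_i)$, and note that $\hat P_vf\to f$ boundedly at every point.

\begin{lem}\label{LC}
Let $\nu_0,\nu_1\in\sP$ satisfy $\nu_0\ge a\mu$ and $\nu_1\ge b\mu$, where $a,b\ge0$ and $a+b>0$. Then
$$\W_2(\nu_0,\nu_1)\le\frac2{\sqrt a+\sqrt b}\,\|\nu_1-\nu_0\|_\HH.$$
In particular,
\begin{equation}\label{PE}
\W_2(\nu,\mu)\le2\|\nu-\mu\|_\HH,\qquad\nu\in\sP.
\end{equation}
\end{lem}

\begin{proof}
For $f\in C_{b,L}$, let $u_0:=f$ and $u_s(x):=\inf_y\{f(y)+\rho(x,y)^2/(2s)\}$. This function is bounded and Lipschitz in $(s,x)$. For each $x$ it satisfies $\partial_su_s(x)\le-\frac12|\nabla u_s|^2(x)$ for almost all $s$, see \cite[Theorem 3.5]{AGS}. By Kantorovich duality \cite[Theorem 5.10]{Vi},
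$$\tfrac12\W_2(\nu_0,\nu_1)^2=\sup_{f\in C_{b,L}}\{\nu_1(u_1)-\nu_0(u_0)\}.$$

Assume that $D:=\|\nu_1-\nu_0\|_\HH<\infty$. Put
$$c_0:=\frac2{\sqrt a+\sqrt b},\qquad \ell_s:=(1-s)\sqrt a+s\sqrt b,\qquad w_s:=c_0\int_0^s\ell_r\,\dd r.$$
Then $w$ increases from $w_0=0$ to $w_1=1$, and $(1-w_s)a+w_sb=\ell_s^2$. So $\nu_s:=(1-w_s)\nu_0+w_s\nu_1\ge\ell_s^2\mu$. For almost all $s$,
\begin{align*}
\frac{\dd}{\dd s}\nu_s(u_s)&=c_0\ell_s(\nu_1-\nu_0)(u_s)+\nu_s(\partial_su_s)\\
&\le c_0D\ell_s\|\nabla u_s\|_2-\tfrac12\ell_s^2\|\nabla u_s\|_2^2\le\tfrac12c_0^2D^2.
\end{align*}
Integrating over $[0,1]$ finishes the proof.
\end{proof}

\begin{prp}\label{P}
For every compact set $\sK\subset\HH$,
$$\lim_{\vv\downarrow0}\ \sup_{\nu\in\sP:\ \nu-\mu\in\vv\sK}\ \frac{\big|\W_2(\nu,\mu)-\|\nu-\mu\|_\HH\big|}\vv=0.$$
\end{prp}

\begin{proof}
By compactness, it suffices to prove the following. If $\vv_m\downarrow0$, $\nu_m\in\sP$ and $(\nu_m-\mu)/\vv_m\to\xi$ in $\HH$, then $W_m:=\W_2(\nu_m,\mu)$ satisfies $W_m/\vv_m\to\|\xi\|_\HH$.

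(a) \emph{Upper bound.} The function $g:=\sum_{i\le N}\xi_i\phi_i$ is bounded. So for large $m$, $\nu_m':=(1+\vv_mg)\mu$ is a probability measure with $\nu_m'\ge a_m\mu$, where $a_m:=1-\vv_m\|g\|_\infty\to1$. By Lemma \ref{LC},
$$W_m\le\W_2(\nu_m,\nu_m')+\W_2(\nu_m',\mu)\le a_m^{-\frac12}\big(2\|\nu_m-\nu_m'\|_\HH+\vv_m\|g\mu\|_\HH\big).$$
Hence $\limsup_mW_m/\vv_m\le2\|\xi-g\mu\|_\HH+\|g\mu\|_\HH$. The right side tends to $\|\xi\|_\HH$ as $N\to\infty$.

(b) \emph{Lower bound.} For $f\in C_{b,L}$ and $\delta>0$, let
$$G_\delta(x):=\sup_{y:\ 0<\rho(x,y)<\delta}\frac{|f(y)-f(x)|}{\rho(x,y)}.$$
This function is bounded and lower semicontinuous, and it decreases to $|\nabla f|$ as $\delta\downarrow0$. For all $x,y\in M$,
$$f(y)-f(x)\le G_\delta(x)\rho(x,y)+2\|f\|_\infty\delta^{-2}\rho(x,y)^2.$$
Integrating against couplings of $\mu$ and $\nu_m$, we obtain from the Cauchy--Schwarz inequality that
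$$\langle\nu_m-\mu,f\rangle\le\|G_\delta\|_2W_m+2\|f\|_\infty\delta^{-2}W_m^2.$$
Here $W_m=O(\vv_m)$ by (a). Divide by $\vv_m$, and let first $m\to\infty$ and then $\delta\to0$. This gives $\langle\xi,f\rangle\le\|\nabla f\|_2\liminf_mW_m/\vv_m$, and \eqref{DU} completes the proof.
\end{proof}

\subsection{Moment estimates}

For $a,b>0$ we have $s^{-a}\e^{-bs}=\Gamma(a)^{-1}\int_0^\infty r^{a-1}\e^{-(r+b)s}\dd r$. Also, $(A)$ gives $B(r+b)\ge c(1+r)^\alpha$ for $r\ge0$. Therefore, for $v\ge0$ and with $C$ depending on $a,b$,
\begin{equation}\label{SUB}
\begin{split}
\int_0^\infty\E\big[(S_u+v)^{-a}\e^{-b(S_u+v)}\big]\dd u&=\frac1{\Gamma(a)}\int_0^\infty\frac{r^{a-1}\e^{-(r+b)v}}{B(r+b)}\dd r\\
&\le C\int_0^\infty\frac{r^{a-1}\e^{-(r+b)v}}{(1+r)^\alpha}\dd r.
\end{split}
\end{equation}

\begin{lem}\label{L2}
For all $\nu\in\sP$, $t,v>0$ and $i\ge1$,
\begin{align}
&\sum_j\e^{-\la_jv}\,\E^\nu[\psi_j(t)^2]\le C\int_0^\infty\frac{r^{\frac d2-1}\e^{-(r+\la)v}}{(1+r)^\alpha}\dd r,\label{M2}\\
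&\big|\E^\nu[\psi_i(t)^2]-2\bV_B(\phi_i)\big|\le Ct^{-1}\|\phi_i\|_\infty^2.\label{VAR}
\end{align}
\end{lem}

\begin{proof}
(a) The function $1+k_v(y,\cdot)$ is a probability density, and $P_sk_v(y,\cdot)=(P_s-\mu)(1+k_v(y,\cdot))$. So \eqref{U} and \eqref{HK} give, for $s\ge0$ and $y\in M$,
$$\|P_sk_v(y,\cdot)\|_\infty\le\min\big\{\|P_s-\mu\|_{1\to\infty},\ \|k_v\|_\infty\big\}\le C(s+v)^{-\frac d2}\e^{-\la(s+v)}.$$
By the Markov property at time $s$, the left side of \eqref{M2} equals
$$\frac2t\int_0^t\dd s\int_0^{t-s}\E^\nu\big[k_v(X_s^B,X_{s+u}^B)\big]\dd u\le C\int_0^\infty\E\big[(S_u+v)^{-\frac d2}\e^{-\la(S_u+v)}\big]\dd u.$$
Now apply \eqref{SUB}.

(b) With $g_u:=\phi_iP_u^B\phi_i$, the Markov property gives
\begin{equation}\label{MK}
\E^\nu[\psi_i(t)^2]=\frac2t\int_0^t\dd s\int_0^{t-s}\nu(P_s^Bg_u)\dd u.
\end{equation}
By \eqref{U}, $\|P_s-\mu\|_{\infty\to\infty}\le C\e^{-\la s}$. Hence $\|P_s^B-\mu\|_{\infty\to\infty}\le C\e^{-B(\la)s}$, and
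$$\|g_u\|_\infty\le C\e^{-B(\la)u}\|\phi_i\|_\infty^2,\qquad|\nu(P_s^Bg_u)-\mu(g_u)|\le C\e^{-B(\la)(s+u)}\|\phi_i\|_\infty^2.$$
In \eqref{MK}, replace $\nu(P_s^Bg_u)$ by $\mu(g_u)$, and then extend the inner integral to $[0,\infty)$. Each step costs at most $Ct^{-1}\|\phi_i\|_\infty^2$, and the result is $2\bV_B(\phi_i)$.
\end{proof}

\begin{lem}\label{LJN}
Let $w_i\ge0$ and $F(t):=\sum_iw_i\psi_i(t)^2$. Suppose that $\E^x[F(t)]\le K$ for all $x\in M$ and $t>0$. Then for each $q\ge1$ there is a constant $c(q)$, depending only on $q$, such that
$$\E^\nu[F(t)^q]\le c(q)K^q,\qquad\nu\in\sP,\ t>0.$$
\end{lem}

\begin{proof}
We may assume that $K>0$ and, by monotone convergence, that $w_i=0$ for $i>N$. Then
$$A_s:=\Big(\sqrt{w_i}\int_0^s\phi_i(X_u^B)\dd u\Big)_{i\le N}$$
is an $\mathbb R^N$-valued additive functional, uniformly Lipschitz in $s$, with $|A_s|^2=sF(s)$. Fix $t$ and put $D:=\sqrt{Kt}$, so that $\E^x|A_s|\le D$ for all $x$ and $s\le t$.

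Take an equidistant grid of $[0,t]$ so fine that $A$ moves by at most $D$ in one step. Let $\tau_a$ be the first grid time at which $|A|>a$, and let $\Phi(a):=\sup_x\PP^x(\tau_a\le t)$. By the Markov property at $\tau_a$,
$$a\,\PP^x(\tau_a\le t)\le\E^x|A_t|+\E^x\big[|A_t-A_{\tau_a}|1_{\{\tau_a\le t\}}\big]\le2D.$$
So $\Phi(4D)\le\frac12$. Since $|A_{\tau_a}|\le a+D$, the Markov property also gives $\Phi(a+5D)\le\Phi(a)\Phi(4D)$. Thus $\PP^x(|A_t|>5jD)\le2^{-j}$ for all integers $j\ge0$, and $\E^x|A_t|^{2q}\le c(q)D^{2q}$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}(1)}

For $\theta\in(0,1)$, let $\Xi_\theta(t):=\sum_i\la_i^{-\theta}\psi_i(t)^2$.

(a) We first show, for any nonempty $\sQ\subset\sP$, that $\eta_Z^B<\infty$, \eqref{A1} and \eqref{A2} follow from
\begin{equation}\label{TI}
\sup_{t\ge1,\ \nu\in\sQ}\E^\nu[\Xi_\theta(t)^{q'}]<\infty\quad\text{for some }\theta\in(0,1)\text{ and }q'>q.
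\end{equation}
For $a>0$, the set $\{\xi:\sum_i\la_i^{-\theta}\xi_i^2\le a\}$ is compact in $\HH$, because $\la_i^{\theta-1}\to0$. Apply Proposition \ref{P} to this set with $\vv=t^{-1/2}$. It shows that on the event $\{\Xi_\theta(t)\le a\}$, the quantity
$$R_t:=|t\W_2(\mu_t^B,\mu)^2-\Xi^B(t)|$$
is bounded by a deterministic number which tends to $0$ as $t\to\infty$. On the complement we use $R_t\le3\Xi^B(t)\le C\Xi_\theta(t)$, which follows from \eqref{PE}. Hence
$$\limsup_{t\to\infty}\sup_{\nu\in\sQ}\E^\nu[R_t^q]\le Ca^{q-q'},$$
and \eqref{A1} follows as $a\to\infty$.

Next, \eqref{TI} gives $\sum_{i>N}\la_i^{-1}\E^\nu[\psi_i(t)^2]\le C\la_N^{\theta-1}$ for $t\ge1$ and $\nu\in\sQ$. By \eqref{VAR}, each $\E^\nu[\psi_i(t)^2]$ converges to $2\bV_B(\phi_i)$ uniformly in $\nu$. So $\eta_Z^B<\infty$, and $\E^\nu[\Xi^B(t)]\to\eta_Z^B$ uniformly on $\sQ$. Together with \eqref{A1}, this is \eqref{A2}.

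(b) Let $d<2(1+\alpha)$, and choose $\theta\in(0,1)$ with $\theta>\frac d2-\alpha$. Multiplying \eqref{M2} by $v^{\theta-1}/\Gamma(\theta)$ and integrating over $v>0$, we obtain
$$\sup_{x\in M,\ t>0}\E^x[\Xi_\theta(t)]\le C\int_0^\infty\frac{r^{\frac d2-1}}{(1+r)^\alpha(r+\la)^\theta}\dd r<\infty.$$
By Lemma \ref{LJN}, \eqref{TI} holds for $\sQ=\sP$ and every $q'$. \qed

\subsection{Proof of Theorem \ref{T2}(2)}

We verify \eqref{TI} by interpolating between two bounds on $\psi_i(t)^2$. Let $\nu\in\sP_{k,R}$ and $t\ge1$. Take any $\beta\in(0,\alpha)$, or $\beta=0$ if $\alpha=0$.

(a) \emph{First moment.} On $L_0^2(\mu):=\{f\in L^2(\mu):\mu(f)=0\}$ we have $|\mu(gZf)|\le C\|\nabla f\|_2\|\nabla g\|_2$. So $-L^*$ is sectorial there, and $\|L^*P_s^*g\|_2\le Cs^{-1}\|g\|_2$ by \cite[Chapter IX, Theorem 1.24]{Ka}. For $u\in L_0^2(\mu)$ in the domain of $\hat L$, the identity $\|\nabla u\|_2^2=-\mu(uL^*u)$ gives $\|\nabla u\|_2\le C\|L^*u\|_2$, and hence $\|\hat Lu\|_2\le C\|L^*u\|_2$. Thus
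$$\la_i|\mu(gP_s\phi_i)|=|\mu(\phi_i\hat LP_s^*g)|\le Cs^{-1}\|g\|_2,\qquad g\in L_0^2(\mu).$$
Combined with $\|P_s-\mu\|_{2\to2}\le\e^{-\la_1s}$, this yields $\|P_s\phi_i\|_2\le C(\la_is)^{-\beta}\e^{-\la_1s/2}$. By \eqref{SUB} with $v=0$, or directly if $\beta=0$,
$$\int_0^\infty\|P_u^B\phi_i\|_2\,\dd u\le C\la_i^{-\beta}.$$

Let $k'$ be the conjugate exponent of $k$. If $k<\infty$, then \eqref{U} and H\"older's inequality give $\|P_s\|_{1\to k'}\le1+Cs^{-d/(2k)}\e^{-\la s/k}$. Since $\frac d{2k}<\alpha$, \eqref{SUB} implies $\int_0^t\|P_s^B\|_{1\to k'}\dd s\le t+C$. This is also true for $k=\infty$. In \eqref{MK} we have $|\nu(P_s^Bg_u)|\le R\|P_s^B\|_{1\to k'}\|P_u^B\phi_i\|_2$, so
$$\E^\nu[\psi_i(t)^2]\le C\la_i^{-\beta}.$$

(b) \emph{Higher moments.} Since $d>2\alpha$, \eqref{M2} with $v=1/\la_i$ gives $\E^x[\psi_i(s)^2]\le C\la_i^{d/2-\alpha}$ for all $x$ and $s>0$. By Lemma \ref{LJN}, $\|\psi_i(t)^2\|_{L^p(\PP^\nu)}\le C_p\la_i^{d/2-\alpha}$ for every $p<\infty$.

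(c) Choose $q'\in(q,\frac d{d+d'-2-2\alpha})$. Then $\frac d2(1-\frac1{q'})-\alpha<1-\frac{d'}2$, and we fix $\gamma$ strictly between these two numbers. Apply H\"older's inequality to (a) and (b), with $p$ large and $\beta$ close to $\alpha$. This gives $\|\psi_i(t)^2\|_{L^{q'}(\PP^\nu)}\le C\la_i^\gamma$. For $\theta\in(0,1)$ with $\theta-\gamma>\frac{d'}2$, Minkowski's inequality yields
$$\|\Xi_\theta(t)\|_{L^{q'}(\PP^\nu)}\le C\sum_i\la_i^{\gamma-\theta}\le C\sum_ii^{-2(\theta-\gamma)/d'}<\infty.$$
This is \eqref{TI}. \qed

\section{Diffusion processes on compact manifolds}

We return to the setting of Theorem \ref{T1}, so that $B(r)=r$ and $\alpha=1$. It is classical that $(A)$ holds with $d=n$, see \cite{Ch,Da}, and that
$$ci^{2/n}\le\la_i\le Ci^{2/n},\qquad\mu(\{\rho(x,\cdot)\le r\})\le Cr^n.$$
We also use the Schauder estimate $\|u\|_{C^{2,1/2}}\le C(\|\hat Lu\|_{C^{1/2}}+\|u\|_\infty)$ under the Neumann condition, see \cite[Theorem 6.30]{GT}. Together with the interpolation inequality $\|u\|_{C^{1/2}}\le C\|u\|_{C^{2,1/2}}^{1/5}\|u\|_\infty^{4/5}$, it gives
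\begin{equation}\label{SCH}
\|\nabla^2\phi_i\|_\infty\le C\la_i^{5/4}\|\phi_i\|_\infty\le C\la_i^{(n+5)/4}.
\end{equation}

\subsection{Two lemmas}

\begin{lem}\label{LV}
For $i\ge1$, we have $\bV(\phi_i)\ge c/\la_i$ and $\bV(\phi_i)=\la_i^{-1}-\la_i^{-2}\bV(Z\phi_i)$.
\end{lem}

\begin{proof}
Let $G:=(-L)^{-1}$ on functions of mean zero, so that $\bV(f)=\mu(fGf)=\|\nabla Gf\|_2^2$. With $u:=G\phi_i$,
$$1=-\mu(\phi_iLu)\le(\sqrt{\la_i}+\|Z\|_\infty)\|\nabla u\|_2,$$
which is the first claim. Next, $\la_iG\phi_i=\phi_i+GZ\phi_i$, $\la_iG^*\phi_i=\phi_i-G^*Z\phi_i$ and $\mu(\phi_iZ\phi_i)=0$. Hence
$$\la_i\bV(\phi_i)=1+\mu\big((G^*\phi_i)Z\phi_i\big)=1-\la_i^{-1}\bV(Z\phi_i).\qedhere$$
\end{proof}

\begin{lem}\label{LD}
For $x\in M$ and $s\ge0$, we have $\E^x[\rho(x,X_s)^2]\le Cs$. The same holds for $\hat X_s$.
\end{lem}

\begin{proof}
Cover $M$ by finitely many relatively compact charts. In those meeting $\partial M$, use boundary normal coordinates, so that $y_n=\rho(y,\partial M)$ and the inward unit normal is $\partial_n$. There is $\delta>0$ such that each $x$ lies in one chart together with the coordinate ball $\{y\in M:|y-x|\le2\delta\}$. Let $\chi$ be smooth and nondecreasing, with $\chi(r)=r$ near $0$ and $\chi$ constant on $[\delta^2,\infty)$. Put $g(y):=\chi(|y-x|^2)$, extended to $M$ by that constant. Uniformly in $x$,
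$$g(x)=0,\qquad\rho(x,\cdot)^2\le Cg,\qquad|Lg|\le C,\qquad\partial_ng=-2x_n\chi'\le0\ \text{ on }\partial M.$$
So the local time term in It\^o's formula is nonpositive, and $\E^x[g(X_s)]\le Cs$. The case $Z=0$ gives the claim for $\hat X_s$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

{\bf Assertions (1) and (2).} These are Theorem \ref{T2}(1) with $d=n<4$ and $\alpha=1$. Lemma \ref{LV} gives $\eta_Z>0$.

\medskip\noindent
{\bf Upper bounds in (3) and (4).} As in \cite{AST,WZ}, we compare $\mu_t$ with $\mu_t\hat P_r$, $r\in(0,1]$. The coupling $\mu_t(\dd x)\hat P_r(x,\dd y)$ and Lemma \ref{LD} give $\W_2(\mu_t,\mu_t\hat P_r)^2\le Cr$. Integrating \eqref{M2} over $v\in[2r,\infty)$, we obtain
\begin{equation}\label{LOG}
\begin{split}
\sum_i\frac{\e^{-2\la_ir}}{\la_i}\E^\nu[\psi_i(t)^2]&\le C\int_0^\infty\frac{s^{\frac n2-1}\e^{-2rs}}{(1+s)^2}\dd s\\
&\le\begin{cases}C\log(1+r^{-1}),&n=4,\\ Cr^{2-\frac n2},&n\ge5.\end{cases}
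\end{split}
\end{equation}
The left side is $t\E^\nu\|\mu_t\hat P_r-\mu\|_\HH^2$. So \eqref{PE} and the triangle inequality give both upper bounds on taking $r=t^{-2/(n-2)}$.

\medskip\noindent
{\bf Lower bound in (3).} We make step (b) of Proposition \ref{P} quantitative. For $f\in C^2(M)$, the function $|\nabla f|$ has slope at most $\|\nabla^2f\|_\infty$ along every curve in $M$. Integrating along almost minimizing curves, we get, whether or not $\partial M$ is convex,
\begin{equation}\label{TA}
f(y)-f(x)\le|\nabla f|(x)\rho(x,y)+\|\nabla^2f\|_\infty\rho(x,y)^2.
\end{equation}
For $N\ge1$, put $W:=\W_2(\mu_t,\mu)$ and
$$f:=\sum_{i\le N}\frac{\mu_t(\phi_i)}{\la_i}\phi_i,\qquad Y^2:=\sum_{i\le N}\frac{\mu_t(\phi_i)^2}{\la_i},\qquad K^2:=\sum_{i\le N}\frac{\|\nabla^2\phi_i\|_\infty^2}{\la_i}.$$
Then $\mu_t(f)-\mu(f)=Y^2$, $\|\nabla f\|_2=Y$ and $\|\nabla^2f\|_\infty\le KY$. Integrating \eqref{TA} against an optimal coupling of $\mu$ and $\mu_t$ gives $Y\le W+KW^2$. If $KW\le1$, then $Y\le2W$. If $KW>1$, then $Y\le W$ or $KY>1$. In all cases,
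\begin{equation}\label{YW}
Y^2\le4W^2+K^2Y^4.
\end{equation}

Since $n=4$, we have $c\sqrt i\le\la_i\le C\sqrt i$ and $\|\phi_i\|_\infty\le C\la_i$. So $K^2\le CN^3$ by \eqref{SCH}. By \eqref{VAR} and Lemma \ref{LV},
$$t\E^\nu[Y^2]\ge c\sum_{i\le N}\la_i^{-2}-\frac Ct\sum_{i\le N}\la_i\ge c\log N-\frac{CN^2}t.$$
Taking $r=1\wedge\la_N^{-1}$ in \eqref{LOG} gives $\E^x[tY^2]\le CN$ for all $x$ and $t>0$. Hence $\E^\nu[t^2Y^4]\le CN^2$ by Lemma \ref{LJN}. Now \eqref{YW} yields
$$4t\E^\nu[W^2]\ge c\log N-CN^5t^{-1},$$
and it remains to take $N=\lfloor t^{1/5}\rfloor$.

\medskip\noindent
{\bf Lower bound in (4).} This is the discretization argument of \cite{WZ}. For $t\ge1$ and $h\in(0,1]$, let $f$ be the distance to the set $\{X_{jh}:0\le j\le t/h\}$. This set has at most $2t/h$ points, so $\mu(f\le r)\le C(t/h)r^n$ for all $r>0$. Choosing $r$ to make the right side $\frac12$, we get $\mu(f)\ge c(h/t)^{1/n}$.

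On the other hand, $f(X_s)\le\rho(X_s,X_{h\lfloor s/h\rfloor})$ for $s\le t$. So $\E^\nu[\mu_t(f)]\le C\sqrt h$ by Lemma \ref{LD} and the Markov property. Since $f$ is $1$-Lipschitz, the choice $h=\vv t^{-2/(n-2)}$ gives
$$\E^\nu[\W_1(\mu_t,\mu)]\ge\E^\nu[\mu(f)-\mu_t(f)]\ge\big(c\vv^{\frac1n}-C\vv^{\frac12}\big)t^{-\frac1{n-2}}.$$
The bracket is positive for small $\vv\in(0,1]$. The middle inequality in (4) follows from $\W_1\le\W_2$ and Jensen's inequality. \qed

\end{document}
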